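\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\ka}{\varkappa}

\begin{document}

\title[]{Geometry of circular nets:\\ common origin of the two Hamiltonian forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second Hamiltonian form of the discrete Darboux--Manakov--Zakharov
system is realised on generic circular nets, in any dimension and with
no additional constraint. The first and the second form then turn out
to be one M\"obius invariant object, the Weil--Petersson form, written
in two gauges. There is no third gauge of this kind.
\end{abstract}

\maketitle

The discrete Darboux--Manakov--Zakharov system, which governs
three-dimensional quadrilateral nets \cite{DS,BS}, has two known
Hamiltonian forms with one canonical pair on each face. In the first
one the pair consists of two angles of a circular quadrilateral
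\cite{BMS}. The second one is the classical limit of the Weyl algebra
model of \cite{S99}. Sergeev \cite{S08} realised it by the unit normals
of a quadrilateral net in $\mathbb{E}_4$ which obeys an additional
``orthogonality'' equation at every node. Since then, quadrilateral
nets have been given a projective and an affine cluster structure
\cite{AGPR,Aff,AGGR}, the first form has been matched with the affine
one \cite{Aff}, and the second form has been derived from the cluster
algebra of the square quiver \cite{IKT}. The affine structure of a net
is known to be the projective structure of a different configuration,
its section at infinity \cite{Aff}. To our knowledge, the two
symplectic forms have not been compared on one and the same net.

Here we replace the unit vectors of \cite{S08} by isotropic ones and
use Penner's expression for the Weil--Petersson form \cite{P87,P92}.
For generic nets we prove the following.
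\begin{itemize}
\item[(I)] Every circular net, and every quadrilateral net in a
quadric, carries the second form with freely prescribed parameters.
The canonical variables are ratios of opposite sides. Nets in quadrics
give all generic solutions, whereas unit vectors confine the fields to
a hypersurface at each node.
\item[(II)] Penner's form sums to zero over the boundary of each cell
of such a net. Hence the flip of a cell is a symplectic map between
open subsets of Teichm\"uller spaces.
\item[(III)] On a circular net with convex faces, the two symplectic
forms are Penner's form in two gauges. They differ by an explicit
boundary term.
\item[(IV)] These are the only two consistent analytic gauges that are
imposed face by face and leave one canonical pair on each face.
\end{itemize}
The passage from Euclidean lengths to ideal hyperbolic polygons is that
of \cite{BPS}. In two dimensions, the Weil--Petersson form was studied
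for Delaunay triangulations and circle patterns in \cite{CDE,Lam}.

Let $\psi$ map a finite box in $\mathbb{Z}^3$ to a real vector space,
and let subscripts denote unit shifts. The map gives homogeneous
coordinates of a quadrilateral net if on each face
\begin{equation}\label{lp}
c\,\psi+c_i\psi_i+c_j\psi_j+c_{ij}\psi_{ij}=0\;,\qquad
(c:c_i:c_j:c_{ij})=(1:-u:-w:\ka uw)\;,
\end{equation}
with nonzero coefficients. The order of the directions $(i,j)$ orients
the face. A \emph{gauge} is a choice of scales of the vectors. Give the
numbers $1,2,3$ to the faces of a cell which contain $\psi_2$ and have
the directions $(1,2)$, $(1,3)$, $(2,3)$, and mark the opposite faces
by primes. For $\ka_i'=\ka_i$, the six relations (\ref{lp}) have rank
four when \cite{S99,S08}
\begin{equation}\label{map}
u_1'=\frac{1}{\Lambda_2w_3},\quad u_2'=\frac{u_3}{\Lambda_1},\quad
u_3'=\Lambda_1u_2,\quad w_1'=\Lambda_3w_2,\quad
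w_2'=\frac{w_1}{\Lambda_3},\quad w_3'=\frac{1}{\Lambda_2u_1},
\end{equation}
where
\[
\Lambda_1=\frac{u_3-w_1}{u_1}+\frac{\ka_1w_1}{u_2},\quad
\ka_2\Lambda_2=\frac{\ka_1}{u_2w_3}+\frac{\ka_3}{u_1w_2}
-\frac{\ka_1\ka_3}{u_2w_2},\quad
\Lambda_3=\frac{w_1-u_3}{w_3}+\frac{\ka_3u_3}{w_2}.
\]
This birational map, with the symplectic form
$\sum d\log u\wedge d\log w$, is the second Hamiltonian form. All
logarithms below are taken of absolute values.

We call a cell \emph{generic} if it spans a four-dimensional space, its
faces $f$ span hyperplanes $\pi_f=0$, and any four of the six linear
forms $\pi_f$ are independent. All cells are assumed generic. Denote by
$i^-$ and $i^+$ the faces transversal to the direction $i$ which
contain $\psi$ and $\psi_i$ respectively, and put $\sigma_{i^\pm}=\pm1$.
A vertex is then a triple $v=(f_1,f_2,f_3)$ with $f_i\in\{i^-,i^+\}$,
and we put $\sigma_v=\sigma_{f_1}\sigma_{f_2}\sigma_{f_3}$.

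Six points of $\mathbb{P}^3$ in general position lie on a unique
twisted cubic \cite[Theorem 1.18]{H}. So the span of the cell can be
identified with the cubic polynomials in $t$ in such a way that the
$\pi_f$ are proportional to evaluations at six distinct real points.
Let $z_f$ be the point which belongs to the face \emph{opposite} to
$f$. Dividing all polynomials by $\prod_f(t-z_f)$, we get
\begin{equation}\label{model}
\psi_v=\frac{\sigma_v}{\mu_v\,(t-z_{f_1})(t-z_{f_2})(t-z_{f_3})}\;,
\qquad \mu_v\neq0\;.
\end{equation}
Conversely, any distinct $z_f$ and nonzero $\mu_v$ give a generic cell.
By partial fractions, the coefficient of $\psi_v$ in the relation on
the face $f_3$ is
\begin{equation}\label{coef}
c_v=(z_{f_1}-z_{f_2})\,\mu_v\;,
\end{equation}
and cyclically for the other faces.

It follows that $\ka_{k^+}/\ka_{k^-}=\prod_v\mu_v^{\sigma_v}$ for each
$k$. Thus, as in \cite{S99}, rescaling one vertex equalises $\ka$ on all
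three pairs of opposite faces. Every net therefore has a
\emph{$\ka$-gauge}, in which $\ka$ takes prescribed nonzero values
$\ka_{ij}(n_i,n_j)$, independent of the third coordinate. One chooses
the scales freely on the three axes, and then fixes them face by face
on the coordinate planes and cell by cell inside the box. In this gauge
the fields obey (\ref{map}).

The second consequence of (\ref{model}) is that, for any symmetric
bilinear form,
\begin{equation}\label{eight}
\sum_v m_v\,(\psi_v,\psi_v)=0\;,\qquad
m_v=\sigma_v\,\mu_v^2\prod_{i<j}(z_{f_j}-z_{f_i})\neq0\;.
\end{equation}
Indeed, put $F_n(z)=z^n/((t-z)(t'-z))$ for $n=0,1,2$. Then
\[
\sum_v m_v\psi_v(t)\psi_v(t')=\sum_v\sigma_v\det\big[F_n(z_{f_i})\big]
=\det\big[F_n(z_{i^+})-F_n(z_{i^-})\big]\;,
\]
and the last determinant vanishes because a linear combination of the
$F_n$ equals $1$.

Identity (\ref{eight}) shows what unit vectors cost: they require
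$\sum_v m_v=0$. The fields determine the cell up to a linear map, so
this is an algebraic equation for $u_i,w_i,\ka_i$. It is nontrivial for
every fixed $\ka_1,\ka_2,\ka_3$. To see this, multiply the four $\mu_v$
of each face $i^+$ by a number $y_i$. No $\ka$ changes, while
$\sum_v m_v$ becomes a polynomial in $y_1^2,y_2^2,y_3^2$ with the eight
nonzero coefficients $m_v$. So the geometry of \cite{S08} reaches only
a hypersurface in the phase space of (\ref{map}), and raising the
dimension does not help. For isotropic vectors there is no such
equation. In that case (\ref{eight}) says only that the eighth vertex
is isotropic together with the other seven, which is the known
consistency of nets in quadrics \cite{D}.

From now on $(\psi,\psi)=0$ at all vertices, and the product of two
distinct vertices of a face is nonzero. A circular net $\x$ in
$\mathbb{E}_M$, $M\geq2$, is the case
\begin{equation}\label{lift}
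\psi=\pm e^{2r}\,(1,\x,|\x|^2)\;,\qquad
\big((a,\x,b),(a',\x',b')\big)=ab'+a'b-2\,\x\cdot\x'\;,
\end{equation}
where the function $r$ and the signs are the gauge. Put
\begin{equation}
l_{ab}=\tfrac12\log(\psi_a,\psi_b)\;,
\end{equation}
so that $l_{ab}=\log|\x_a-\x_b|+r_a+r_b$ for a circular net. In
hyperbolic terms, $\psi$ is a horosphere in $\mathbb{H}^{M+1}$ centred
at $\x$, a convex face is a planar ideal quadrilateral, and
$e^{l_{ab}}$ is Penner's $\lambda$-length up to a constant factor.

Move two terms of (\ref{lp}) to the other side and take the squares.
This gives
\begin{equation}\label{ABC}
\begin{gathered}
A:=c\,c_i(\psi,\psi_i)=c_jc_{ij}(\psi_j,\psi_{ij})\;,\qquad
B:=c\,c_j(\psi,\psi_j)=c_ic_{ij}(\psi_i,\psi_{ij})\;,\\
C:=c\,c_{ij}(\psi,\psi_{ij})=c_ic_j(\psi_i,\psi_j)\;.
\end{gathered}
\end{equation}
The product of (\ref{lp}) with $c\psi$ gives Ptolemy's relation
$A+B+C=0$. In terms of the fields, (\ref{ABC}) reads
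\begin{equation}\label{geometry}
\ka=\frac{(\psi_i,\psi_j)}{(\psi,\psi_{ij})}\;,\qquad
\ka u^2=\frac{(\psi,\psi_j)}{(\psi_i,\psi_{ij})}\;,\qquad
\ka w^2=\frac{(\psi,\psi_i)}{(\psi_j,\psi_{ij})}\;.
\end{equation}
For convex faces and positive scales, $u$, $w$ and $\ka$ are positive.
Take for instance $\ka=1$. Then \emph{the horospheres of a circular net
with convex faces can be chosen so that every face has equal diagonals,
and the ratios of opposite sides then evolve by the map (\ref{map})}.

Conversely, take a generic solution of (\ref{map}) in a box. Let the
vectors on the three axes be a basis of a space $U$, and define the
other vectors by (\ref{lp}). Equations (\ref{map}) make this
unambiguous. By (\ref{lp}), all monotone paths between the two extreme
corners of the box have the same span. Each of them is thus a basis of
$U$, and each cell spans four dimensions.

To define the bilinear form, set the squares of the basis vectors to
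zero and prescribe generic values for the products of distinct vectors
on the same axis. The vector at a point $(m,n)$, $m,n\geq1$, of a
coordinate plane is a combination of the vectors with numbers up to $m$
on one axis and up to $n$ on the other. The two last ones enter with
nonzero coefficients. Its isotropy therefore fixes their product, by
induction on $m+n$. The form is now defined, and (\ref{eight}) spreads
the isotropy over the box. By (\ref{ABC}), $A$ and $B$ on any face are
fixed nonzero multiples of two different prescribed products, so
$ABC\neq0$. Thus \emph{every generic solution comes from a net in a
quadric}, and (I) is proved.

The form just constructed depends continuously on the data on the
coordinate planes. If these data come from a circular net whose points
on the axes are affinely independent, it is nondegenerate of Lorentz
signature, and it stays so nearby. Hence circular nets alone fill an
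open set of solutions. For a single cell, the construction also shows
that the coefficients of the three faces at $\psi$ and the products
$G_i=(\psi,\psi_i)$ are free parameters.

We turn to the symplectic structure. Put
\[
\tau(a,b,c)=da\wedge db+db\wedge dc+dc\wedge da=d(a-c)\wedge d(b-c)\;.
\]
The second expression shows that
\begin{equation}\label{three}
\tau(\log X,\log Y,\log Z)=0\qquad\textrm{if}\qquad X+Y+Z=0\;.
\end{equation}
Let $l_1,\dots,l_4$ be the values of $l$ on the consecutive sides of
the face $(\psi,\psi_i,\psi_{ij},\psi_j)$, starting with
$\psi\psi_i$. Let $p$ and $q$ be its values on the diagonals
$\psi\psi_{ij}$ and $\psi_i\psi_j$. By (\ref{ABC}), the logarithms of
$A,B,C$ equal $l_1+l_3$, $l_2+l_4$, $p+q$ up to a common summand. We
write
\[
\chi=\log(A/B)=l_1-l_2+l_3-l_4
\]
for the logarithm of the cross-ratio. \emph{Penner's form} of the face
is the sum of $\tau$ over its two triangles. The two diagonals give
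\begin{equation}\label{penner}
\omega=dl_1\wedge dl_2+dl_3\wedge dl_4+dp\wedge d\chi
=dl_4\wedge dl_1+dl_2\wedge dl_3-dq\wedge d\chi\;,
\end{equation}
and these expressions agree since their difference is
$\tau(\log A,\log B,\log C)$. Their sum is
$d(l_1-l_3)\wedge d(l_2-l_4)+d(p-q)\wedge d\chi$. By (\ref{geometry}),
in any gauge
\begin{equation}\label{omega}
\omega=\tfrac18\,d\log(\ka u^2)\wedge d\log(\ka w^2)
+\tfrac14\,d\chi\wedge d\log\ka\;.
\end{equation}

A change of gauge replaces $l_{ab}$ by $l_{ab}+r_a+r_b$, where the
$r_a$ may depend on the net in any way. Expanding $\tau$, one finds
that the form of a triangle gains the sum of
\begin{equation}\label{edge}
dl_{ab}\wedge d(r_b-r_a)+dr_a\wedge dr_b
\end{equation}
over its oriented sides $ab$. This expression is antisymmetric in
$a,b$, so inner edges cancel. In particular, the sum of $\omega$ over a
closed oriented surface does not depend on the gauge.

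To compute this sum for a cell we need the cross-ratios. Put
$Q_i(z)=(z-z_{i^-})(z-z_{i^+})$. For the edge $vv'$ of direction $1$
lying on the faces $f_2$ and $f_3$, put
\[
R_1=Q_1(z_{f_2})\,Q_1(z_{f_3})\,\mu_v\mu_{v'}\,(\psi_v,\psi_{v'})\;.
\]
By (\ref{coef}) and (\ref{ABC}), this number is the same for all four
such edges. Define $R_2,R_3$ likewise, and orient the faces $k^\pm$ by
$(i,j)$, where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Then
\begin{equation}\label{chi}
\chi_f=\log\frac{R_i\,Q_j(z_f)}{R_j\,Q_i(z_f)}\;,\qquad f=k^\pm\;.
\end{equation}
The parameters $z_f,\mu_v,R_i$ can be varied independently, because the
quadratic form $\pi_{i^-}\pi_{i^+}$ vanishes at all eight vertices and
contributes to $R_i$ only.

Choose the gauge $\mu_v=1$. Opposite faces then have equal $u,w,\ka$,
and the first terms of (\ref{omega}) cancel. With
$L_{fg}=d\log(z_f-z_g)$, what remains is
\[
4\sum_{k}(\omega_{k^+}-\omega_{k^-})=\sum_{\textrm{cyclic}}
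\Big(\sum_{f_2,f_3}\sigma_{f_3}L_{f_2f_3}
-\sum_{f_1,f_3}\sigma_{f_3}L_{f_1f_3}\Big)\wedge
\sum_{f_1,f_2}\sigma_{f_1}\sigma_{f_2}L_{f_1f_2}\;.
\]
For $f_1,f_1'\in\{1^-,1^+\}$, the product $L_{f_1f_2}\wedge L_{f_1'f_3}$
occurs here with the coefficient
$(\sigma_{f_1}+\sigma_{f_1'})\sigma_{f_2}\sigma_{f_3}$, which is zero
unless $f_1'=f_1$. The terms therefore group by vertices, and
(\ref{three}) gives
\begin{equation}\label{closed}
\sum_{k}(\omega_{k^+}-\omega_{k^-})=-\frac12\sum_v\sigma_v\,
\tau\big(\log(z_{f_1}-z_{f_2}),\log(z_{f_2}-z_{f_3}),
\log(z_{f_3}-z_{f_1})\big)=0\;.
\end{equation}
So \emph{in every gauge and every signature, the three faces at a
vertex and the three opposite faces carry the same total form}.

Consider now a closed oriented quadrangulated surface, punctured at the
vertices, with a complete hyperbolic metric of finite area and a
horocycle at each puncture. By Penner's theorems \cite{P87,P92}, the
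$\lambda$-lengths of an ideal triangulation are global coordinates on
the space of such structures. Moreover, the sum of $\tau$ over the
triangles is a constant multiple of the pull-back of the
Weil--Petersson form from the Teichm\"uller space.

Let three faces at a trivalent vertex form an embedded hexagon. Their
squared $\lambda$-lengths define the products of four basis vectors
$\psi,\psi_1,\psi_2,\psi_3$, and the three quadrilaterals define
isotropic vectors $\psi_{ij}$. Complete the cell. On the open set where
it is generic and its three new faces are again convex ideal
quadrilaterals, put these in place of the old ones. Changing horocycles
only rescales the vectors, so this is a map between open subsets of two
Teichm\"uller spaces. By (\ref{closed}), \emph{it preserves the
Weil--Petersson form}. This proves (II).

Two gauges simplify $\omega$. In a $\ka$-gauge, (\ref{omega}) becomes
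\begin{equation}\label{second}
\omega=\tfrac12\,d\log u\wedge d\log w\;.
\end{equation}
The other one is the \emph{Euclidean gauge} $\psi=(1,\x,|\x|^2)$, in
which
\begin{equation}\label{euclid}
c+c_i+c_j+c_{ij}=0\;.
\end{equation}
For a Euclidean triangle with the angles $\varphi,\varphi',\varphi''$,
the sine theorem gives, as in \cite{CDE},
\[
\tau=(\cot\varphi\cot\varphi'+\cot\varphi'\cot\varphi''
+\cot\varphi''\cot\varphi)\,d\varphi\wedge d\varphi'
=d\varphi\wedge d\varphi'\;.
\]
Let $\varphi_1,\dots,\varphi_4$ be the inscribed angles subtended by
the sides of a convex face; their sum is $\pi$. The angles of the face
at $\x$ and $\x_i$ are $\alpha=\varphi_2+\varphi_3$ and
$\beta=\varphi_3+\varphi_4$. Hence
\begin{equation}\label{first}
\omega=d\varphi_1\wedge d\varphi_2+d\varphi_3\wedge d\varphi_4
=d\alpha\wedge d\beta\;,
\end{equation}
which is the symplectic form of \cite{BMS}. The symplectic properties
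of the two maps are thus two cases of the single identity
(\ref{closed}).

For positive $\ka$, the $\ka$-gauge is (\ref{lift}) with the plus sign
and with
\[
r+r_{ij}-r_i-r_j=\log\frac{|\x_i-\x_j|}{\sqrt{\ka}\;|\x-\x_{ij}|}\;.
\]
Combining (\ref{edge}), (\ref{second}) and (\ref{first}), we obtain,
\emph{for any oriented surface $\Sigma$ made of faces of the net},
\begin{equation}\label{main}
\frac12\sum_{\Sigma}\frac{du\wedge dw}{uw}
=\sum_{\Sigma}d\alpha\wedge d\beta
+\sum_{ab\in\partial\Sigma}
\Big(d\log|\x_a-\x_b|\wedge d(r_b-r_a)+dr_a\wedge dr_b\Big)\;.
\end{equation}
This is (III). A M\"obius transformation also acts on Euclidean lengths
as a change of gauge. So, although it changes the angles, it changes
$\sum d\alpha\wedge d\beta$ only by a boundary term.

It remains to see whether another gauge could give a third Hamiltonian
form. A face has five parameters: $u,w,\ka,\chi$ and the overall scale.
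By a \emph{local gauge} we mean an analytic equation $\Phi=0$ for them,
such that $\Phi$ has a nonzero derivative with respect to the scale of
each of the four vertices. The form (\ref{omega}) has rank four, and
its kernel is the overall scaling. Its restriction to $\Phi=0$ has rank
two, that is one canonical pair, exactly when this hypersurface is
scale invariant. We then call the gauge \emph{ultralocal}, and take
$\Phi$ to depend only on $\chi$ and the ratios of the coefficients.

Put six ultralocal gauges, possibly all different, on the faces of a
cell, and work near a generic cell which satisfies them. Call them
\emph{consistent} if, whenever they hold on the three faces at $\psi$,
a small rescaling of $\psi_{123}$ makes them hold on the other three.
The precise form of (IV) is this: \emph{up to multiplication of the
eight vectors by constants, a consistent system of ultralocal gauges is
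either (\ref{euclid}) on all faces, or a $\ka$-gauge}.

Consistency means that the six equations define a submanifold of
codimension four in the space of $z_f,\mu_v,R_i$. This condition does
not single out any vertex, since the three equations at any vertex
together with one more are independent. On the submanifold, the six
covectors $\theta_f=d\Phi_f$ obey two independent linear relations. For
the face $(i,j)$ at $\psi$ we normalise
\begin{equation}\label{theta}
\theta_{ij}=d\log c+a_{ij}\,d\log c_i+a_{ji}\,d\log c_j
-(1+a_{ij}+a_{ji})\,d\log c_{ij}+h_{ij}\,d\chi_{ij}\;.
\end{equation}
Here $\chi_{ji}=-\chi_{ij}$, $h_{ji}=-h_{ij}$, and the first four
coefficients do not vanish. Put $b_{ij}=c_i/c$ on this face and
$\gamma_{ij}=a_{ij}-h_{ij}$. The six $b_{ij}$ and the three $G_i$ are
independent variables. Since $\chi_{ij}=\log(b_{ij}G_i/b_{ji}G_j)$, the
functions $a_{ij},a_{ji},h_{ij}$ depend only on $b_{ij}$, $b_{ji}$ and
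$G_i/G_j$.

Take a nontrivial relation $\sum s_f\theta_f=0$ with $s_{1^+}=0$.
Rescaling $\psi$ and $\psi_1$ gives
\[
s_{1^-}+s_{2^-}+s_{3^-}=0\;,\qquad a_{12}\,s_{3^-}+a_{13}\,s_{2^-}=0\;.
\]
If these three multipliers were zero, rescaling $\psi_2$ and $\psi_3$
would give $s_{2^+}=s_{3^+}=0$ as well. Therefore
\begin{equation}\label{rel}
a_{13}\,\theta_{12}-a_{12}\,\theta_{13}+(a_{12}-a_{13})\,\theta_{23}=0
\end{equation}
on every variation which keeps the coefficients and the cross-ratios of
the faces $2^+$ and $3^+$.

By (\ref{coef}) and (\ref{chi}), one such variation is the following.
Vary $z_{3^-}$, and write $\nu_f=\delta\log(z_f-z_{3^-})$ for
$f=1^\pm,2^\pm$. Set $\delta\log\mu_v=-\nu_{f_1}$ at the four vertices
of $3^-$, set $\delta\log R_3=\nu_{2^+}$, and fix all other parameters.
Normalise the variation by $\nu_{1^-}-\nu_{2^-}=1$. Since $\nu_f$ is
proportional to $1/(z_f-z_{3^-})$, formula (\ref{coef}) gives
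\[
\nu_{1^+}-\nu_{2^-}=\xi:=\frac{b_{12}}{b_{13}}\;,\qquad
\nu_{1^-}-\nu_{2^+}=\eta:=\frac{b_{21}}{b_{23}}\;.
\]
The values of the three covectors on this variation are
\[
\theta_{12}=(1+a_{21})(\xi-1)-h_{12}(\xi+\eta)\;,\qquad
\theta_{13}=h_{13}(\eta-1)\;,\qquad
\theta_{23}=-1-\eta\gamma_{23}\;,
\]
and (\ref{rel}) becomes
\begin{equation}\label{fe}
\frac{a_{12}}{a_{13}}\,\big(1+\eta\gamma_{23}+(\eta-1)h_{13}\big)
=\xi\,(1+a_{21}-h_{12})+\eta\,(\gamma_{23}-h_{12})-a_{21}\;.
\end{equation}
The same holds after any permutation of $1,2,3$. We fix the $G_i$ and
solve these six equations by separation of the variables $b_{ij}$.

Suppose first that some $\gamma_{jk}$, say $\gamma_{23}$, is identically
$-1$. Then $b_{23}$ enters (\ref{fe}) only through $\eta$, and the
equation is linear in $\eta$, so we may put $\eta=1$. This leaves
$\xi(1+a_{21}-h_{12})=1+a_{21}+h_{12}$. Varying $b_{13}$, we get
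$h_{12}=0$ and $a_{21}=-1$. Thus $\gamma_{21}=-1$, and the same
argument with $1$ and $3$ exchanged gives $h_{23}=0$ and $a_{23}=-1$.
Equation (\ref{fe}) with $1$ and $2$ exchanged now reads
$(1-\eta)(1+a_{12})=0$, so $a_{12}=-1$. We have found all three
functions on the face $(1,2)$. Starting again from $\gamma_{12}=-1$ and
from $\gamma_{21}=-1$, we find them on the other two faces:
\begin{equation}\label{sol2}
a_{ij}=-1\;,\qquad h_{ij}=0\qquad\textrm{for all } i\neq j\;.
\end{equation}

Suppose next that no $\gamma_{jk}$ is identically $-1$. Fix the data of
the face $(2,3)$ with $\gamma_{23}\neq-1$, fix $b_{12}$, and write
(\ref{fe}) for two values of $b_{21}$. This is a linear system for
$1/a_{13}$ and $h_{13}/a_{13}$, whose determinant is a nonzero multiple
of $1+\gamma_{23}$. Both unknowns are therefore affine functions of
$1/b_{13}$ alone, and the same is true for every ordered pair of
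indices. Since $h_{ij}=-h_{ji}$, all $h_{ij}$ are constant, and
$1/a_{ij}=P_{ij}+P'_{ij}/b_{ij}$ with constant $P_{ij},P'_{ij}$.

The $a_{ij}$ cannot all be constant. If they were, the coefficient of
$\xi$ in (\ref{fe}) would give $a_{ij}=-1-h_{ij}$, and the constant
term would then give $h_{ij}=h_{ik}$. With antisymmetry this forces
$h_{ij}=0$ and $\gamma_{ij}=-1$, which is excluded. So let $a_{12}$ be
nonconstant. The terms of (\ref{fe}) free of $1/b_{13}$ give
\[
P_{13}\,a_{12}\,\big(\eta(\gamma_{23}+h_{13})+1-h_{13}\big)
=\eta\,(\gamma_{23}-h_{12})-a_{21}\;.
\]
Only $a_{12}$ depends on $b_{12}$ here. The bracket on the left is not
identically zero, as that would mean $h_{13}=1$ and $\gamma_{23}=-1$.
Hence $P_{13}=0$ and the right side vanishes, that is
\[
a_{21}=K_2\,b_{21}\;,\qquad a_{23}=K_2\,b_{23}+h_{12}+h_{23}
\]
for a constant $K_2\neq0$. Now $a_{21}$ and $a_{23}$ are nonconstant
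too, and repeating the argument we reach all six ordered pairs. So all
$P_{ij}$ vanish, each $a_{ij}$ is proportional to $b_{ij}$, and
$h_{ij}+h_{jk}=0$. Then $h_{12}=-h_{23}=h_{31}=-h_{12}$, and therefore
\begin{equation}\label{sol1}
a_{ij}=K_i\,b_{ij}\;,\qquad h_{ij}=0\qquad\textrm{for all } i\neq j\;.
\end{equation}

In both cases $h_{ij}=0$, whatever the $G_i$ are. So the gauges do not
involve $\chi$, and the $a_{ij}$ do not depend on the $G_i$. We can now
integrate (\ref{theta}). Solution (\ref{sol2}) gives
$\ka=\mathrm{const}$, and solution (\ref{sol1}) gives
$c+K_ic_i+K_jc_j+K_{ij}c_{ij}=0$ with nonzero constants. The result
applies at each of the eight vertices, and the case is the same at all
of them because neighbouring vertices share faces. In the first case, a
constant rescaling of one vector equalises $\ka$ on opposite faces. In
the second case, the ratio of the constants at the two ends of an edge
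is the same in both faces containing this edge. The constants can thus
be attached to the vertices and absorbed into the vectors, which gives
(\ref{euclid}). This proves (IV).

All the results above are classical. The first form is quantised by
$q$-oscillators \cite{BMS} and the second by the Weyl algebra
\cite{S99,S08}, while $\omega$ underlies the quantisation of
Teichm\"uller spaces \cite{K}. Whether (\ref{main}) lifts to a relation
between the two solutions of the quantum tetrahedron equation is not
decided here.

\end{document}
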